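# Geometry from Matrices in Any Codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The D-brane described by Hermitian matrices $X^I$ can be defined as the set of points $y$ at which $\Gamma_I(X^I-y^I)$ has a zero mode. We study this set, at large but finite matrix size, for matrix regularizations of an arbitrary closed prequantized symplectic manifold embedded in $\mathbb R^d$. We prove that an exact zero mode exists in every normal space. In codimension one and two the zeros form a smooth copy of the manifold, and the matrices can be corrected so that the embedding and the flux are reproduced to all orders. From codimension three on this fails: a normal three-vector, cubic in the second fundamental form, can blow up each point into a two-sphere. In particular, the zero set for a generic surface in $\mathbb R^5$ is four-dimensional.

## 1 Introduction and Summary

A bound state of $N$ D0-branes and a D$(2n)$-brane has two descriptions. One uses $N\times N$ Hermitian matrices $X^1,\dots,X^d$, and the other uses a submanifold of $\mathbb R^d$ carrying a magnetic flux. Terashima [1] used tachyon condensation to relate them in both directions. The geometry of given matrices is the zero set

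$$Z=\{y\in\mathbb R^d:\ \det D(y)=0\},\qquad D(y)=\sum_I (X^I-y^I)\otimes\Gamma_I ,\tag{1.1}$$

with the Berry connection of the zero modes as gauge field. The matrices of a given geometry are the matrix elements of the coordinates between zero modes of the Dirac operator on the brane, that is, Toeplitz operators. The operator (1.1) goes back to Berenstein and Dzienkowski [2], and related constructions appear in [3, 4, 5].

For curved branes, the derivation in [1] replaces the matrices locally by a non-commutative plane and does not control the error. The closest earlier analysis is that of de Badyn, Karczmarek, Sabella-Garnier and Yeh [6], who computed $1/N$ corrections for deformed fuzzy spheres in $\mathbb R^3$. They assumed a spectral gap of order $N^{-1/2}$, supported it numerically, and noted that a proof is difficult. Karczmarek and Yeh [7] conjectured the form of the zero mode for hypersurfaces.

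In higher codimension, Schneiderbauer and Steinacker [4] found exact zero modes numerically and gave a heuristic argument for them; see also [8, §5.1]. The two maps were compared on fuzzy spheres in [9]. The set $Z$ is also called the Clifford spectrum, and it has been determined exactly for small or highly symmetric matrices [10, 11, 12].

In this paper we treat the matrix regularizations of any closed prequantized symplectic manifold $M\subset\mathbb R^d$. Let $2n$ be its dimension, $q=d-2n$ its codimension, and $\hbar\sim N^{-1/n}$ the inverse flux. For all sufficiently large $N$ we prove the following.

1. **Exact zero modes exist in every codimension** (Theorem 3). Every normal space of $M$ meets $Z$, and we locate the intersection up to $O(\hbar^2)$.
2. **For $q\le2$, $Z$ is a smooth copy of $M$** (Theorem 4). Its position and its flux have complete expansions in $\hbar$. For Terashima's matrices of a surface, the displacement is $\vec H/B$ to leading order, where $\vec H$ is the mean curvature vector and $B$ is the flux density.
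3. **For $q\ge3$ this fails** (Theorem 5). For a surface with second fundamental form $h$, a point where $h_{11},h_{12},h_{22}$ are independent is replaced, to leading order, by a two-sphere of radius
$$\frac{|h_{11}\wedge h_{12}\wedge h_{22}|}{8B^2}.\tag{1.2}$$
No change of ordering or of subleading terms removes it. The extension to higher dimensions proposed in [1, §2.3] therefore holds for the limit of $Z$, but not for $Z$ itself.
4. **For $q\le 2$ the map from matrices to geometry can be inverted to all orders** (Theorem 6). In particular, every closed surface in $\mathbb R^3$, with any positive flux profile, is obtained from three $N\times N$ matrices up to $O(N^{-\infty})$.

The main step is to prove the gap assumed in [6] and to reduce $D$ exactly to an odd element of the Clifford algebra of the normal space. Such an element is a vector when $q\le2$, and it can contain a three-vector when $q\ge3$. The reduction uses standard tools: the Schur complement, the formal Darboux lemma [16], and the harmonic approximation of Toeplitz operators, for which see [17, 18]. We prove the versions that we need.

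The results concern the operator (1.1) for a single embedded brane. We do not treat self-intersections, coincident branes such as the fuzzy four-sphere, or the boundary states of [1].

Section 2 contains the reduction and the description of $Z$. Section 3 constructs the matrices for a prescribed geometry.

## 2 Geometry from Matrices via Zero Modes

### 2.1 Non-commutative plane

We begin with the flat model, which fixes the notation. Let $S$ be an irreducible module of the complex Clifford algebra $\mathrm{Cl}(\mathbb R^d)$, with $\{\Gamma_I,\Gamma_J\}=2\delta_{IJ}$. We write $\Gamma(v)=v^I\Gamma_I$, and $\Gamma(v_1\wedge v_2\wedge v_3)$ for the antisymmetrized product. An odd element of the algebra is invertible if and only if it is invertible on $S$.

Split $\mathbb R^d=T\oplus\mathcal N$ with $\dim T=2n$, and let $\theta$ be a nondegenerate antisymmetric tensor on $T$. Choose an orthonormal basis $e_\mu$ of $T$ in which $\theta$ is block diagonal, with $\theta^{2j-1,2j}=\theta_j>0$. With oscillators $[a_j,a_l^\dagger]=\delta_{jl}$, put

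$$t_j=\sqrt{\theta_j/2}\,(e_{2j-1}+ie_{2j}),\qquad \xi=\sum_j(a_j\bar t_j+a_j^\dagger t_j),\qquad b_j=\tfrac12\Gamma(e_{2j-1}+ie_{2j}).$$

Then $[\xi^\mu,\xi^\nu]=i\theta^{\mu\nu}$, the $b_j$ are fermionic oscillators, and

$$D_0=\Gamma(\xi)=\sum_j\sqrt{2\theta_j}\,(b_j^\dagger a_j+b_ja_j^\dagger),\qquad D_0^2=\sum_j2\theta_j\,(a_j^\dagger a_j+b_j^\dagger b_j).\tag{2.1}$$

These operators act on $\mathcal P\otimes S$, where $\mathcal P$ consists of finite combinations of the occupation number states $|\alpha\rangle$.

The projection onto $\ker D_0$ is $P_0=|0\rangle\langle0|\otimes\pi$, with $\pi=\prod_jb_jb_j^\dagger$. The element $\pi$ is even, and $\pi\,\mathrm{Cl}(\mathbb R^d)\,\pi\cong\mathrm{Cl}(\mathcal N)$ as graded algebras. The space $\pi S$ is an irreducible module of $\mathrm{Cl}(\mathcal N)$.

Let $G$ be the inverse of $D_0$ on the complement of its kernel, extended by zero. It preserves $\mathcal P\otimes S$, changes the parity of the boson number, and anticommutes with $\Gamma(v)$ for $v\in\mathcal N$.

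We need two general facts. Let $P$ be an orthogonal projection and $Q=1-P$, and suppose that $QDQ$ is invertible on the range of $Q$. Then $1-(QDQ)^{-1}QD$ maps the kernel of the Schur complement

$$F=PDP-PDQ\,(QDQ)^{-1}QDP,\tag{2.2}$$

acting on the range of $P$, isomorphically onto $\ker D$. The second fact is topological.

**Lemma 1.** *Let $f$ be a continuous map from the ball $|z|\le\rho$ in $\mathbb R^m$ to the odd Hermitian elements of $\mathrm{Cl}(\mathbb R^m)$. If $\|f(z)+\Gamma(z)\|<\rho$ on the boundary, then $f(z)$ is singular for some $z$.*

*Proof.* On the boundary, $f$ is homotopic to $-\Gamma(z)$ through invertible odd Hermitian elements. The latter map is the Bott generator [19]. For even $m$, its chiral block generates $\pi_{m-1}(U(\infty))$. For odd $m$, its negative eigenbundle is nontrivial in the reduced K-theory of $S^{m-1}$. In neither case does it extend invertibly over the ball. ∎

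### 2.2 Curved case

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$ with $[\omega/2\pi]$ integral. In Darboux coordinates, $\omega=\sum d\sigma^{2j-1}\wedge d\sigma^{2j}$ and $\{\sigma^{2j-1},\sigma^{2j}\}=1$. Put $\hbar=1/k$ with $k$ an integer, and $\epsilon=\sqrt\hbar$. All statements are for sufficiently large $k$.

By a *matrix regularization* we mean linear maps $W=W_\hbar$ from $C^0(M)$ to the operators on a Hilbert space $\mathcal H$ of dimension $N=N(k)$, with three properties.

- **(W1)** $W(1)=1$, and $W(f)\ge0$ if $f\ge0$.
- **(W2)** For smooth $f,g$, there is an asymptotic expansion $W(f)W(g)\sim\sum_{r\ge0}\hbar^rW(C_r(f,g))$ in operator norm. The $C_r$ are bidifferential operators, $C_0(f,g)=fg$, and $C_1(f,g)-C_1(g,f)=i\{f,g\}$.
- **(W3)** $\operatorname{tr}W(f)=(2\pi\hbar)^{-n}\int f\rho_\hbar\,\omega^n/n!$, where $\rho_\hbar\to1$ uniformly.

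Such maps always exist. Take a line bundle $L$ with curvature $\omega$ (the sign is fixed by (W2)), any line bundle $E$, and any Riemannian metric. Let $\mathcal H$ be the kernel of the spin$^c$ Dirac operator twisted by $L^k\otimes E$, and let $W(f)$ be the compression of $f$ to $\mathcal H$. Then (W1) is evident, (W2) is the product theorem of Ma and Marinescu [13], and (W3) is the leading term of the diagonal Bergman kernel expansion [14]. With the induced metric this is the construction of [1, §3], for a flux equal to $k\omega$ plus a fixed two-form.

Let $\mathcal A$ be the algebra of sequences $R\sim\sum_{r\ge0}\hbar^rW(f_r)$ with smooth $f_r$. The symbols $f_r$ are unique, since (W2) and (W3) give $N^{-1}\operatorname{tr}W(f)^\dagger W(f)\to\int|f|^2\omega^n/\int\omega^n$. We call $f_0$ the leading symbol. By the uniform boundedness principle, each remainder in (W2) is controlled by finitely many derivatives of $f$ and $g$. The estimates below are therefore uniform over compact families of data.

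**The matrices.** We allow any Hermitian $X^1,\dots,X^d\in\mathcal A$ whose leading symbols define an embedding $x:M\to\mathbb R^d$. We identify $M$ with its image.

At $p\in M$ we apply Section 2.1 to the tangent space, the normal space $\mathcal N_p$, and the Poisson tensor $\theta$. Near $p$, the manifold is the graph $(x-p)^\perp=\frac12h(u,u)+O(|u|^3)$ over $u=(x-p)^\top$. Define the normal three-vector

$$\Omega=i\sum_{j,l,m}\frac{\theta_j\;h(\bar t_j,\bar t_l)\wedge h(t_l,\bar t_m)\wedge h(t_j,t_m)}{2(\theta_j+\theta_l)(\theta_j+\theta_m)} .\tag{2.3}$$

It is real, as one sees by conjugating and exchanging $l$ and $m$. It depends only on $\omega$ and the embedding.

For a surface we write $\theta=\theta_1$. Then $h(t,t)=\frac\theta2(h_{11}-h_{22}+2ih_{12})$ and $h(t,\bar t)=\frac\theta2(h_{11}+h_{22})$, so

$$\Omega=\frac{\theta^2}{8}\,h_{11}\wedge h_{12}\wedge h_{22}.\tag{2.4}$$

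The flux density is $B=1/(\hbar\theta)$, and $\hbar^2|\Omega|$ is the radius (1.2).

**Proposition 2.** *(a) $Z$ lies within distance $C\hbar$ of $M$.*

*(b) Locally in $p$, and for $v\in\mathcal N_p$ in any fixed bounded set, there is a smooth odd Hermitian $F(p,v)\in\mathrm{Cl}(\mathcal N_p)$ whose kernel on $\pi S$ is isomorphic to $\ker D(p+\hbar v)$. It has an expansion $F\sim\sum_{m\ge1}\hbar^mF_m$, valid with all derivatives. There are smooth normal fields $\nu_1,\nu_2$ such that*

$$F_1(p,v)=\Gamma(\nu_1-v),\qquad F_2(p,\nu_1)=\Gamma(\nu_2)+i\Gamma(\Omega).\tag{2.5}$$

*Proof.* Write $Y=X-y$.

**Step 1: confinement.** Since $D^2=\sum(Y^I)^2+\frac12\sum\Gamma_I\Gamma_J[X^I,X^J]$, every $\phi$ satisfies

$$\sum_I\|Y^I\phi\|^2\le\|D\phi\|^2+C\hbar\|\phi\|^2.\tag{2.6}$$

Let $\phi$ be a unit zero mode. From $\{D,\Gamma_I\}=2Y^I$ we get the familiar identity $\langle X\rangle=y$ (compare [6]). From (2.6) and (W2) we get $\langle W(|x-y|^2)\rangle\le C\hbar$.

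Let $p$ be a point of $M$ nearest to $y$, so that $\nu=y-p$ is normal at $p$. On $M$ we have
$$\nu\cdot(x-p)\le C|\nu|\,|x-p|^2\le4C|\nu|\,|x-y|^2 .$$
Applying $\langle W(\cdot)\rangle$ and (W1) gives $|\nu|^2\le C'\hbar|\nu|$. This proves (a).

**Step 2: local oscillators.** Let $U$ be a closed ball in a Darboux chart, and let $p$ range over a smaller concentric ball. Let $\mathcal I\subset\mathcal A$ be the two-sided ideal of elements all of whose symbols vanish on $U$. There are Hermitian $\hat\sigma^\mu\in\mathcal A$, with leading symbols $\sigma^\mu$ on $U$, such that

$$(i\hbar)^{-1}[\hat\sigma^\mu,\hat\sigma^\nu]=\{\sigma^\mu,\sigma^\nu\}\mod\mathcal I .$$

To construct them, suppose that the first error is $\hbar^mW(r^{\mu\nu})$, with $m\ge1$. The Jacobi identity gives $\{\sigma^\lambda,r^{\mu\nu}\}+\text{cyclic}=0$ on $U$. By the Poincaré lemma, $r^{\mu\nu}=\{\sigma^\mu,g^\nu\}-\{\sigma^\nu,g^\mu\}$ on $U$ for some real $g^\mu$. Subtracting $\hbar^mW(g^\mu)$ from $\hat\sigma^\mu$ removes this error. Borel summation completes the construction.

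Define operators $A_j=A_j(p)$ by

$$\hat\xi:=\epsilon^{-1}\sum_\mu\big(\hat\sigma^\mu-\sigma^\mu(p)\big)\,\partial_\mu x(p)=\sum_j(A_j\bar t_j+A_j^\dagger t_j).$$

They obey the canonical commutation relations modulo $\mathcal I$.

The $t_j$ need not be smooth in $p$ where two $\theta_j$ meet. However, they span a spectral subspace of $i\theta$, and they are orthonormal for the Hermitian form $|\theta|^{-1}$, where $|\theta|=\sqrt{-\theta^2}$. A unitary change of the index $j$ therefore makes them smooth. Our constructions are invariant under this change, and we use the diagonal basis only for pointwise calculations.

Choose a smooth real function $\chi$ with zero set $U$, and put

$$K=\sum_jA_j^\dagger A_j+\hbar^{-1}W(\chi)^2\ \ge0 .$$

Then $\hbar K\in\mathcal A$. Its leading symbol $\kappa$ equals $\frac12|\tilde\sigma|^2$ on $U$, for linear Darboux coordinates $\tilde\sigma$ centred at $p$. Outside $U$ we have $\kappa\ge2\delta$ for a fixed $\delta>0$.

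**Step 3: there is exactly one vacuum.** For smooth real $f\neq0$, (W2) and (W3) give
$$\frac{\operatorname{tr}W(f)\,\hbar K\,W(f)}{\operatorname{tr}W(f)^2}\to\frac{\int f^2\kappa\,\omega^n}{\int f^2\omega^n}.$$
Taking $f$ supported near $p$ shows that the lowest eigenvalue of $K$ is below $\delta/\hbar$.

Let $K\psi=\lambda\psi$ with $\|\psi\|=1$ and $\hbar\lambda\le\delta$. If $R\in\mathcal I$ has leading symbol $f$, then $f/(\kappa-\hbar\lambda)$, extended by zero on $U$, is smooth. Moreover
$$R=W\!\Big(\frac{f}{\kappa-\hbar\lambda}\Big)(\hbar K-\hbar\lambda)+\hbar R',\qquad R'\in\mathcal I .$$
Thus $R\psi=\hbar R'\psi$, and iteration gives $R\psi=O(\hbar^\infty)$.

Since $[K,A_j]=-A_j$ modulo $\epsilon^{-3}\mathcal I$, it follows that $(K-\lambda+1)A_j\psi=O(\hbar^\infty)$. If $\lambda$ is the lowest eigenvalue, or if $\lambda\le\frac12$, then $K-\lambda+1\ge\frac12$. In either case $A_j\psi=O(\hbar^\infty)$, and hence $\lambda=O(\hbar^\infty)$.

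For such a $\psi$ define $\iota:\mathcal P\to\mathcal H$ by $\iota|\alpha\rangle=(A^\dagger)^\alpha\psi/\sqrt{\alpha!}$, with a fixed ordering. On each fixed vector, up to $O(\hbar^\infty)$, this map is isometric, intertwines $a_j,a_j^\dagger$ with $A_j,A_j^\dagger$, and has image annihilated by $\mathcal I$.

Suppose that $K$ had two orthonormal eigenvectors with eigenvalues at most $\frac12$. For a fixed integer $E$, they would generate two families $\iota|\alpha\rangle$ and $\iota'|\alpha\rangle$, $|\alpha|\le E$. These are jointly orthonormal and have $\langle K\rangle=|\alpha|$, up to $O(\hbar^\infty)$.

Choose $C$, independent of $E$, with $W(\kappa)/\hbar\le K+C$. Put $f=\max(E+C-\kappa/\hbar,\,0)$. By (W1), $W(f)\ge0$ and $W(f)\ge E-K$. Therefore

$$\operatorname{tr}W(f)\ge2\sum_{|\alpha|\le E}(E-|\alpha|)-o(1)\ge\frac{2E^{n+1}}{(n+1)!}-o(1).$$

But (W3) gives $\operatorname{tr}W(f)\to(E+C)^{n+1}/(n+1)!$, a contradiction for large $E$. Hence the ground state $\psi$ is unique up to a phase, and

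$$K\ge\tfrac12\big(1-|\psi\rangle\langle\psi|\big).\tag{2.7}$$

**Step 4: Taylor expansion.** Let $R\in\mathcal A$ have leading symbol $f$. On $U$ we can write $f-f(p)$ as a combination of the $\sigma^\mu-\sigma^\mu(p)$ with smooth coefficients. Then (W2) gives

$$R=f(p)+\epsilon\sum_\mu R_\mu\hat\xi^\mu+\epsilon^2R'\mod\mathcal I,\qquad R_\mu,R'\in\mathcal A .$$

Repeat this for $R_\mu$ and $R'$. All elements of $\mathcal A$ are bounded, so on each vector of $\mathcal P$ we obtain $R\,\iota\sim\sum_m\epsilon^m\iota\,R^{(m)}$.

Here $R^{(m)}$ is a polynomial in $a,a^\dagger$ with coefficients smooth in $p$. It has degree at most $m$ and the parity of $m$. Its part of degree $m$ is the $m$-th Taylor term of $f$.

In particular $X-p$ is represented by $\epsilon\xi+\epsilon^2X^{(2)}+\cdots$. The normal part of the Hessian of $x$ is $h$, so

$$(X^{(2)})^\perp=\Lambda+\nu_1,\qquad \Lambda=\tfrac12:\!h(\xi,\xi)\!:\,,\tag{2.8}$$

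where the colons denote normal ordering. This defines the real normal vector $\nu_1$. For $y=p+\hbar v$,

$$\epsilon^{-1}D\,\iota\sim\iota\,(D_0+V),\qquad V=\sum_{m\ge1}\epsilon^mD_m,\qquad D_m=\Gamma(X^{(m+1)})-\delta_{m1}\Gamma(v).\tag{2.9}$$

**Step 5: the gap.** Put $P=|\psi\rangle\langle\psi|\otimes\pi$ and $Q=1-P$. By (2.9), $\|PD\|=\|DP\|=O(\hbar)$.

Let $\phi=Q\phi$ be a unit eigenvector of $QDQ$ with eigenvalue $\mu$, where $|\mu|\le\epsilon$. Then $D\phi=\mu\phi+O(\hbar)$, and (2.6) gives $Y^I\phi=O(\epsilon)$. Since $[D,Y^J]=O(\hbar)$, we have $DY^J\phi=O(\hbar)$. Applying (2.6) to $Y^J\phi$ now gives $Y^IY^J\phi=O(\hbar)$.

Suppose that the leading symbol of $R\in\mathcal A$ vanishes at $p$ together with its differential. Because $x$ is an embedding, that symbol has the form $\sum g_{IJ}(x-p)^I(x-p)^J$ with smooth $g_{IJ}$. Hence $R=\sum W(g_{IJ})Y^IY^J+O(\hbar)$, and $R\phi=O(\hbar)$.

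This applies to $Y-\epsilon\hat\xi$, to $W(\chi)$, and to every element of $\mathcal I$. Thus $D\phi=\epsilon\Gamma(\hat\xi)\phi+O(\hbar)$. Moreover, the second formula in (2.1) holds for $\Gamma(\hat\xi)$ modulo $\mathcal I$. Using (2.7) and $\sum b_j^\dagger b_j\ge1-\pi$, we find

$$\|\Gamma(\hat\xi)\phi\|^2\ge2\theta_{\min}\Big\langle K+\sum_j b_j^\dagger b_j\Big\rangle-O(\hbar)\ge\theta_{\min}-O(\hbar).$$

So $|\mu|\ge\epsilon\sqrt{\theta_{\min}}-O(\hbar)$. We conclude that

$$\|(QDQ)^{-1}\|\le C/\epsilon .\tag{2.10}$$

**Step 6: the effective operator.** Define $F$ by (2.2). Since $D$ is odd and $P$ is even, $F$ is an odd Hermitian element of $\pi\,\mathrm{Cl}(\mathbb R^d)\,\pi\cong\mathrm{Cl}(\mathcal N_p)$.

By (2.9), truncations of $\sum_l(-GV)^lG$ invert $QDQ/\epsilon$ on each vector in the image of $\iota$, to any desired order. The bound (2.10) turns these approximate inverses into an expansion of the exact inverse. Hence

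$$F\sim\epsilon\sum_{l\ge0}(-1)^lP_0V(GV)^lP_0 .\tag{2.11}$$

The operator $D_m$ has boson parity $(-1)^{m+1}$, and $G$ has boson parity $-1$. So $P_0D_{m_0}G\cdots GD_{m_l}P_0$ vanishes unless $\sum m_i$ is odd. Only integer powers of $\hbar$ survive.

The first coefficient is $P_0D_1P_0$. Since $\pi\Gamma(u)\pi=0$ for tangent $u$, (2.8) gives $F_1=\Gamma(\nu_1-v)$.

The terms of $F_2$ contain at most three factors $D_m$. Thus $F_2$ is a vector plus a three-vector. The three-vector can only come from $P_0D_1GD_1GD_1P_0$, with the normal part of $D_1$ in all three places. At $v=\nu_1$ this normal part is $\Gamma(\Lambda)$. Moving the normal gamma matrices through $G$ gives

$$-\sum_{a,b,c}\Gamma_a\Gamma_b\Gamma_c\;P_0\Lambda^aG\Lambda^bG\Lambda^cP_0 .$$

For $\zeta\in\pi S$, (2.1) gives

$$G\Lambda^c\,|0\rangle\zeta=\sum_{j,m}\frac{\sqrt{\theta_j/2}}{\theta_j+\theta_m}\,h^c(t_j,t_m)\,b_j^\dagger a_m^\dagger|0\rangle\zeta .$$

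Between such states, only the part $\sum h^b(t_l,\bar t_m)a_l^\dagger a_m$ of $\Lambda^b$ contributes. Therefore

$$P_0\Lambda^aG\Lambda^bG\Lambda^cP_0=\sum_{j,l,m}\frac{\theta_j\,h^a(\bar t_j,\bar t_l)\,h^b(t_l,\bar t_m)\,h^c(t_j,t_m)}{2(\theta_j+\theta_l)(\theta_j+\theta_m)}\,P_0 .$$

The three-vector part of $F_2(p,\nu_1)$ is thus $i\Gamma(\Omega)$. This proves (2.5).

It remains to justify differentiating the expansion. By (2.7) and (2.10), $P$ and $F$ are smooth in $(p,v)$, and each derivative is bounded by a power of $\hbar^{-1}$. A function that is $O(\hbar^m)$ in $C^0$ and $O(\hbar^{-c})$ in $C^{2l}$ is $O(\hbar^{(m-c)/2})$ in $C^l$, by interpolation. Apply this to the remainders of (2.11), with $m$ arbitrarily large. ∎

The same proof applies to a family $X+sR$, with Hermitian $R^I\in\mathcal A$ and small real $s$. The expansions are then smooth jointly in $s$. We use this in Section 3.

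### 2.3 Exact zero modes

Fix a tubular neighbourhood of $M$. Let $Z_p\subset\mathcal N_p$ be the set of $\nu$ in its fibre with $p+\nu\in Z$. By Proposition 2(a), $Z$ is the union of the sets $p+Z_p$.

**Theorem 3.** *In any codimension, $Z_p$ is nonempty for every $p\in M$. Each of its points is $\hbar\nu_1(p)+O(\hbar^2)$, uniformly in $p$.*

*Suppose that $X=W(x)+\hbar W(x_1)+O(\hbar^2)$, and that $C_1(f,g)+C_1(g,f)=-\gamma^{\mu\nu}\partial_\mu f\,\partial_\nu g$ for a tensor $\gamma$. Then*

$$\nu_1=x_1^\perp+\tfrac14\big(|\theta|^{\mu\nu}+\gamma^{\mu\nu}\big)h_{\mu\nu}.\tag{2.12}$$

*Proof.* We have $F/\hbar=-\Gamma(v-\nu_1)+O(\hbar)$. This is invertible unless $v-\nu_1=O(\hbar)$. Lemma 1, applied to the unit ball around $\nu_1$, gives a zero. In particular $\nu_1$ does not depend on the chart, and finitely many charts cover $M$.

For (2.12), apply $W$ to $(x-p)^\perp=\frac12h(u,u)+O(|u|^3)$. By (W2), the quadratic term is represented on the image of $\iota$ by
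$$\hbar\big(\tfrac12h(\xi,\xi)+\tfrac14\gamma^{\mu\nu}h_{\mu\nu}\big)+O(\epsilon^3).$$
The cubic remainder is a sum of products $f_1f_2$ with $f_1(p)=f_2(p)=df_2(p)=0$. Since $C_1$ is of first order in each argument, $C_1(f_1,f_2)(p)=0$, and this remainder is $O(\epsilon^3)$. Finally, the symmetric part of $\langle0|\xi^\mu\xi^\nu|0\rangle$ is $\frac12|\theta|^{\mu\nu}$. ∎

For holomorphic sections of $L^k\otimes E$ on a Kähler manifold, the hypothesis on $C_1$ holds with $\gamma$ the inverse Kähler metric [15]. Terashima's zero modes on a surface are of this kind, with the complex structure of the induced metric. There $\gamma^{\mu\nu}=|\theta|^{\mu\nu}=\theta\delta^{\mu\nu}$ and $x_1=0$, so

$$\hbar\nu_1=\vec H/B,\qquad \vec H=\tfrac12(h_{11}+h_{22}).$$

With $x_1=x$ and $\gamma$ the inverse round metric, (2.12) also reproduces the displacement of the fuzzy ellipsoid computed in [6, §3.4].

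### 2.4 Codimension one and two

For a normalized zero mode $\Psi$, the field strength is $\mathcal F=-i\,d(\Psi^\dagger d\Psi)$. This sign is opposite to that of [1]. When $q=2$, the dimension $d$ is even, and we take $\Psi$ of a fixed chirality.

**Theorem 4.** *Let $q\le2$. Then $Z$ is the image of a smooth embedding $\Phi(p)=p+\nu(p)$ with $\nu$ normal. The zero mode is unique for $q=1$, and there is one of each chirality for $q=2$. With all derivatives,*

$$\nu\sim\hbar\nu_1+\hbar^2\nu_2+\cdots,\qquad \hbar\,\Phi^*\mathcal F\sim\omega+\hbar\omega_1+\hbar^2\omega_2+\cdots .\tag{2.13}$$

*Moreover $\Psi=\psi\otimes\zeta+O(\epsilon)$ for a unit spinor $\zeta\in\pi S$. For a surface in $\mathbb R^3$, the total flux $\int\Phi^*\mathcal F$ is exactly $2\pi N$.*

The formula for $\Psi$ is the factorization conjectured in [7], here for the matrices of Section 2.2.

*Proof.* When $q\le2$, every odd Hermitian element of $\mathrm{Cl}(\mathcal N_p)$ is a real vector. So $F=\hbar\Gamma(f)$, where $f=\nu_1-v+O(\hbar)$ has a smooth expansion. The implicit function theorem gives a unique zero $v(p)$, which is smooth and has a complete expansion. The local graphs agree, because they all describe $Z$.

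At the zero, $F$ vanishes identically. Hence $\ker D\cong\pi S$, which has dimension $q$. Up to normalization,
$$\Psi=\big(1-(QDQ)^{-1}QD\big)(\psi\otimes\zeta)=\psi\otimes\zeta+O(\epsilon).$$

Differentiating $D\Psi=0$ along a tangent vector $u$ gives $D\,\partial_u\Psi=\Gamma(\partial_u\Phi)\Psi$. Put
$$\phi_u=(QDQ)^{-1}Q\,\Gamma(\partial_u\Phi)\Psi .$$
Then $QD(\partial_u\Psi-\phi_u)=0$. Since $F=0$, the difference $\partial_u\Psi-\phi_u$ lies in $\ker D$. For $q=2$ it has the chirality of $\Psi$. In both cases it is therefore a multiple of $\Psi$, and

$$\Phi^*\mathcal F(u,u')=2\operatorname{Im}\big\langle\phi_u,(1-|\Psi\rangle\langle\Psi|)\,\phi_{u'}\big\rangle .$$

As in Step 6, $\Psi$ and $\epsilon\phi_u$ have complete expansions on the image of $\iota$. Their coefficients of $\epsilon^m$ have boson parities $(-1)^m$ and $(-1)^{m+1}$ respectively. Hence $\hbar\Phi^*\mathcal F$ expands in integer powers of $\hbar$, and interpolation again controls the derivatives.

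The leading coefficient of $\epsilon\phi_u$ is

$$G\,\Gamma(u)|0\rangle\zeta=\sum_j\frac{u^{2j-1}+iu^{2j}}{\sqrt{2\theta_j}}\,a_j^\dagger|0\rangle\zeta .$$

It gives the two-form $\sum_j\theta_j^{-1}du^{2j-1}\wedge du^{2j}$, which is $\omega$.

For $d=3$ we count Chern numbers, in the spirit of [2]. The negative eigenspaces of $D$ form a vector bundle on each side of $Z$. On a parallel surface just inside $Z$ its Chern number is zero, because that surface bounds. On a parallel surface just outside it is $\pm N$, as on a large sphere, where $D\approx-\Gamma(y)$.

Since $F$ has a simple zero, exactly one eigenvalue changes sign across $Z$. So the two bundles differ by the line bundle of $\Psi$, and the total flux is $\pm2\pi N$. The sign follows from (2.13). ∎

### 2.5 General surfaces and higher codimension

For $q\ge3$ the three-vector in (2.5) can be nonzero. Call $\Omega(p)$ *simple* if it is a nonzero wedge product of three vectors. Every nonzero $\Omega(p)$ is simple if $n=1$, by (2.4), or if $q\le4$.

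**Theorem 5.** *Suppose that $\Omega(p)$ is simple. Let $\mathbb S$ be the sphere of radius $|\Omega(p)|$ about the origin of the three-plane defined by $\Omega(p)$.*

*(a) The Hausdorff distance between $Z_p$ and $\hbar\nu_1+\hbar^2(\nu_2+\mathbb S)$ is $O(\hbar^3)$.*

*(b) The real algebraic set $Z$ has dimension at least $2n+2$.*

*(c) If $q=3$ or $4$, then $Z$ is a smooth bundle of two-spheres over any open set on whose closure $\Omega\ne0$.*

*Proof.* Put $v=\nu_1+\hbar(\nu_2+w)$. By Theorem 3, all zeros have bounded $w$. By Proposition 2,

$$\hbar^{-2}F=-\Gamma(w)+i\Gamma(\Omega)+O(\hbar),\tag{2.14}$$

with all derivatives.

Let $r=|\Omega(p)|$. Write $w=s\mathbf n+w'$, where $s\ge0$, $\mathbf n$ is a unit vector in the three-plane, and $w'$ is orthogonal to that plane. Complete $\mathbf n$ to an orthonormal basis with $\Omega(p)=r\,\mathbf n\wedge\mathbf n_2\wedge\mathbf n_3$.

The element $\tau=i\Gamma(\mathbf n_2)\Gamma(\mathbf n_3)$ is an even Hermitian involution. It commutes with $\Gamma(\mathbf n)$ and $\Gamma(w')$. The leading part of (2.14) and its square are

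$$F^0=(r\tau-s)\Gamma(\mathbf n)-\Gamma(w'),\qquad (F^0)^2=(r\tau-s)^2+|w'|^2.\tag{2.15}$$

Add to $F^0$ any continuous odd Hermitian perturbation of norm at most $\delta$, where $0<\delta\le r/8$. By (2.15), every zero lies within $\delta$ of $\mathbb S$.

Conversely, fix $\mathbf n$ and consider the disc $|z|\le r/2$, where $z=(s-r,w')\in\mathbb R^{q-2}$. On this disc the perturbed block $\tau=-1$ has an inverse of norm at most $1/r$. The Schur complement on $\tau=+1$ is an odd Hermitian element of $\mathrm{Cl}(\mathbb R^{q-2})$. It differs from $-\Gamma(z)$ by at most $\delta+\delta^2/r\le2\delta$. Lemma 1 gives a zero with $|z|\le3\delta$. Taking $\delta=C\hbar$ proves (a).

For (b), trivialize the normal bundle near $p$ by an orthonormal frame. For $p'$ in a small fixed neighbourhood of $p$, include $i\Gamma(\Omega(p')-\Omega(p))$ in the perturbation, whose norm stays below $r/8$. There is then a zero for every pair $(p',\mathbf n)$. Thus the smooth map $(p',w)\mapsto(p',\mathbf n)$ sends a subset of $Z$ onto a manifold of dimension $2n+2$. Smooth maps do not increase Hausdorff dimension.

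For (c), use the decomposition (2.15) at each point. Since $q-2\le2$, the last Schur complement is a real vector, equal to $-z+O(\hbar)$ in $C^1$. It has a unique zero, which depends smoothly on $(p,\mathbf n)$. ∎

For a surface in $\mathbb R^d$ with $d\ge5$, the hypothesis holds wherever $h_{11},h_{12},h_{22}$ are independent. Embeddings with such a point are open and dense in the $C^2$ topology. For $d=5$ their zero set is exactly four-dimensional, since $\det D$ is a nonzero polynomial.

The threshold $q=3$ is sharp for every $n$. If $q\ge3$, add to the embedding a quadratic polynomial cut off in a small ball around $p$. This perturbation is arbitrarily small in $C^1$, and it can give $h(p)$ any prescribed value. Take $h_{11},h_{12},h_{22}$ independent and all other components zero. Then (2.3) reduces to (2.4), and Theorem 5 applies.

Since $\Omega$ depends only on $x$ and $\omega$, the thickening is the same for all regularizations and all choices of subleading symbols. When $q\ge3$ and $\Omega(p)$ is zero or not simple, Theorem 3 and (2.14) still hold, but we do not determine the finer shape of $Z_p$.

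**An exact check.** Take the spin-$j$ generators $J_a$ of $SU(2)$, with $\hbar=1/j$, and set

$$X^1+iX^2=\hbar J_+,\qquad X^3+iX^4=\lambda\hbar^2J_+^2,\qquad X^5=\hbar J_3 .$$

These matrices regularize an embedded two-sphere in $\mathbb R^5$. At the north pole, $\theta=1$ and
$$h_{11}=(2\lambda,0,-1),\qquad h_{12}=(0,2\lambda,0),\qquad h_{22}=(-2\lambda,0,-1).$$
So $|\Omega|=\lambda^2$, and Theorem 5 predicts a sphere of diameter $2\lambda^2\hbar^2$. By rotational symmetry its centre is on the $x^5$ axis.

Let $n_1,n_2$ be the fermion numbers of the planes $12$ and $34$, and take $\Gamma_5=(-1)^{n_1+n_2}$. At $y=(0,0,0,0,1+\delta)$, the operator $D$ conserves $j-J_3+n_1+2n_2$. In the sector where this number is $0$, $D=-\delta$. In the sector where it is $2$,

$$D=\begin{pmatrix}-2\hbar-\delta&s_2&\lambda s_1s_2\\ s_2&\hbar+\delta&0\\ \lambda s_1s_2&0&\delta\end{pmatrix},\qquad s_1^2=2\hbar,\quad s_2^2=4\hbar-2\hbar^2 .$$

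Its determinant vanishes when
$$\delta\,[s_2^2+(2\hbar+\delta)(\hbar+\delta)]+\lambda^2s_1^2s_2^2(\hbar+\delta)=0 .$$
The small root is $\delta=-2\lambda^2\hbar^2+O(\hbar^3)$. The two zeros on the axis are separated by the predicted diameter.

## 3 Matrices from Geometry

By (2.12), the matrices $W(x)$ generally miss the given brane by $O(\hbar)$. By Theorem 5, no correction can reduce the error below order $\hbar^2$ at a point where $\Omega$ is simple. We now show that for $q\le2$ the error can be removed to all orders.

There is one topological restriction on the flux. The class $[\Phi^*\mathcal F-k\omega]/2\pi$ is integral, and it converges by (2.13). It is therefore constant for large $k$. It follows that $\omega_m$ is exact for every $m\ge2$. Let $c=[\omega_1]$ be the class obtained for $X=W(x)$.

**Theorem 6.** *Let $q\le2$, and let $\beta$ be any closed two-form in the class $c$. There are smooth maps $x_\hbar\sim x+\hbar x_1+\hbar^2x_2+\cdots$ such that the zero set of $X=W(x_\hbar)$ satisfies*

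$$\Phi=x+O(\hbar^\infty),\qquad \Phi^*\mathcal F=k\omega+\beta+O(\hbar^\infty),$$

*with all derivatives.*

*Proof.* Write $\omega_\hbar=\hbar\Phi^*\mathcal F$. We first compute the effect of replacing $X$ by $X+\hbar^mR$, where $m\ge1$ and the $R^I\in\mathcal A$ are Hermitian with leading symbol $\eta$. We claim that

$$\nu\mapsto\nu+\hbar^m\eta^\perp+O(\hbar^{m+1}),\qquad \omega_\hbar\mapsto\omega_\hbar-\hbar^m\,d\big(\omega(\eta^\top,\cdot)\big)+O(\hbar^{m+1}).\tag{3.1}$$

For small real $s$, the matrices $X+sR$ have the embedding $x+s\eta$ as leading symbol. Theorem 4 gives a parametrization $\Phi_s$ of their zero set, with
$$\Phi_s=x+s\eta+O(\hbar),\qquad \hbar\Phi_s^*\mathcal F_s=\omega+O(\hbar).$$
These estimates also hold after differentiation in $s$. At $s=\hbar^m$ we therefore have
$$\Phi_s=\Phi+\hbar^m\eta+O(\hbar^{m+1}),\qquad \hbar\Phi_s^*\mathcal F_s=\omega_\hbar+O(\hbar^{m+1}).$$

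Composing $\Phi_s$ with the nearest-point projection onto $M$ gives a diffeomorphism $\varphi=\mathrm{id}+\hbar^m\eta^\top+O(\hbar^{m+1})$. The new normal graph is $\Phi_s\circ\varphi^{-1}$. Now (3.1) follows from Cartan's formula for the Lie derivative of $\omega$.

We proceed by induction, as in Moser's argument. Suppose that $\nu$ and $\omega_\hbar-\omega-\hbar\beta$ are both $O(\hbar^m)$, which is true for $m=1$. Let $\nu_m$ and $\beta_m$ be their coefficients of $\hbar^m$. The form $\beta_m$ is exact: for $m=1$ this is the choice of $\beta$, and for $m\ge2$ it was shown above.

Since $\omega$ is nondegenerate, we can choose $x_m$ with
$$x_m^\perp=-\nu_m,\qquad d\big(\omega(x_m^\top,\cdot)\big)=\beta_m .$$
By (3.1), adding $\hbar^mW(x_m)$ makes both errors $O(\hbar^{m+1})$.

Let $x_\hbar$ be a Borel sum of the resulting series. The matrices $W(x_\hbar)$ differ from those of the $m$-th stage by an element of $\hbar^{m+1}\mathcal A$. By (3.1), both errors are $O(\hbar^{m+1})$ for every $m$. ∎

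**Corollary 7.** *Let $M\subset\mathbb R^3$ be a smooth closed connected surface of any genus, and let $\omega$ be any area form on it with $\int\omega=2\pi$. For every large $N$ there are three Hermitian $N\times N$ matrices whose zero set is a smooth surface diffeomorphic to $M$, with*

$$\Phi=x+O(N^{-\infty}),\qquad \Phi^*\mathcal F=N\omega+O(N^{-\infty})$$

*in every $C^l$ norm.*

*Proof.* Use the regularization of [1], with a spin structure and a line bundle $L$ of degree one. By Riemann–Roch, $N=k$ for large $k$. The total flux is $2\pi N$ by Theorem 4, so $c=0$. Apply Theorem 6 with $\beta=0$. ∎
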